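\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Global kink and antikink waves for the $K(2,2)$ equation with osmosis dispersion and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kink-like waves of $u_t+(u^2)_x-(u^2)_{xxx}=0$ found by Zhou, Tian and Fan are defined only on half-lines. We show that any two distinct constants are joined by a weak travelling wave on the whole line, and that no such wave is continuous. When the integration constant is positive, bounded waves correspond one-to-one to measurable sign patterns. Our main result concerns end states of opposite sign, of arbitrary size. The antikink with one jump is then nonlinearly asymptotically stable: small, exponentially localized perturbations generate global solutions, unique among solutions with one jump, which converge exponentially to an explicitly determined translate. The corresponding kink is unstable.
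\end{abstract}

\section{Introduction}

Travelling waves are often the only solutions of a nonlinear dispersive equation that can be written down. To know what such a wave says about the dynamics, one must decide whether it is a solution on the whole line and whether it survives perturbation.

Rosenau and Hyman \cite{RH} introduced the $K(m,n)$ equations as models of nonlinear dispersion. Xu and Tian \cite{XT} considered the $K(2,2)$ equation with osmosis dispersion,
\begin{equation}\label{pde}
u_t+(u^2)_x-(u^2)_{xxx}=0,
\end{equation}
and found peaked solitary waves and periodic cusp waves. Smooth solitons and periodic waves were obtained in \cite{ZT,ZTF2}. Chen and Li \cite{CL} studied single peak waves on a constant background, and Chen, Ding and Huang \cite{CDH} used periodic waves to show that the solution map is not uniformly continuous. Zhou, Tian and Fan \cite{ZTF} constructed kink-like and antikink-like waves of speed $c\ne0$ for $g>-2c^2/9$, where $g$ is the integration constant. These waves tend to a constant at one end and stop at a finite point at the other.

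Discontinuous waves have been studied for related equations. For $c\neq0$, an affine change of the unknown turns the profile equation of \eqref{pde} into that of the Fornberg--Whitham (Burgers--Poisson) equation. Shock profiles of that equation were constructed by Fellner and Schmeiser \cite{FS} and by H\"ormann \cite{Ho}. The existence of the profile $\Phi$ below is equivalent to their result, and we do not claim it as new. The evolution equations are different, however: theirs is a nonlocal perturbation of Burgers' equation, while \eqref{pde} is quasilinear of third order. For $u_t=(uu_x)_{xx}$, Galaktionov and Pohozaev \cite{GP} used similarity solutions to identify $-\sgn x$ as a shock and $\sgn x$ as generating a rarefaction. Galaktionov \cite{Ga} discussed nonuniqueness after gradient blow-up and suggested that extra conditions on the shock line might give a well-posed free boundary problem.

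In this paper we replace the half-line waves of \cite{ZTF} by waves on the whole line, in the sharp range $g>-c^2/4$. We then solve the free boundary problem near the antikink globally in time and prove that the antikink is asymptotically stable. The only conditions imposed at the jump are those contained in the weak form of \eqref{pde}. We know of no earlier well-posedness or stability theorem for discontinuous solutions of \eqref{pde}. The use of exponential weights goes back to Kato \cite{Ka} and to Pego and Weinstein \cite{PW}. The main new ingredient is an explicit inner product in which the linearized problem is strictly dissipative for all end states of opposite sign.

Section 2 describes the travelling wave system, Section 3 states the results, and Section 4 proves them. Section 5 concludes.

\section{Phase portrait of the travelling wave system}

A \emph{weak solution} is a bounded function satisfying \eqref{pde} in distributions. Let $u=\varphi(\xi)$, $\xi=x-ct$, and $W=\varphi^2$. Then $u$ is a weak solution if and only if
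\begin{equation}\label{ode}
W''=W-c\varphi-g
\end{equation}
in distributions for some constant $g$. Hence $W\in C^1$, with $W'$ and $W''$ bounded. The sign of $\varphi$ may jump, but $|\varphi|$ is continuous. Conversely, arcs of \eqref{ode} may be joined whenever $W$ and $W'$ match.

On any interval where $\varphi$ is continuous and nonzero, \eqref{ode} has the first integral
\[
E=\tfrac12W'^2+\Pi(\varphi),\qquad \Pi(v)=-\tfrac12v^4+\tfrac23cv^3+gv^2 .
\]
A jump from $b$ to $-b$ changes $E$ by $-\frac43cb^3$.

We call $\varphi$ a \emph{front} if it has distinct limits $A$ at $-\infty$ and $B$ at $+\infty$. Then $W''$ has limits, which must vanish, and $W'\to0$. So $A$ and $B$ are the roots of $v^2-cv-g$:
\begin{equation}\label{cg}
c=A+B,\qquad g=-AB .
\end{equation}
Let $p$ be one of the roots and $\bar p$ the other. Expansion gives
\begin{gather}
\Pi'(v)=-2v(v-A)(v-B),\qquad \Pi(A)-\Pi(B)=\tfrac16c(A-B)^3,\label{Pi}\\
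2\big(\Pi(p)-\Pi(v)\big)=(v-p)^2R_p(v),\qquad R_p(v)=v^2+\tfrac23(p-2\bar p)\big(v+\tfrac p2\big).\notag
\end{gather}
The orbits tending to a saddle $(p,0)$ therefore satisfy $W'=\pm(\varphi-p)\sqrt{R_p(\varphi)}$. The waves of \cite{ZTF} are arcs of these orbits.

\section{Main results}

Throughout, $\sigma(\xi)=-\sgn\xi$.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(1)] For all real $A\ne B$ there is a front from $A$ to $B$. Thus fronts exist exactly when $g>-c^2/4$. No front is continuous.
\item[(2)] Let $g>0$ and $c\in\R$. Every bounded solution of \eqref{ode} has $\inf|\varphi|>0$. For each measurable $\varsigma:\R\to\{-1,1\}$ there is exactly one bounded solution with $\sgn\varphi=\varsigma$ a.e.
\item[(3)] Let $A>0>B$, let $c,g$ be given by \eqref{cg}, and put $a=(A-B)/2$. The solution with sign $\sigma$ is the front $\Phi$ determined by
\begin{equation}\label{Phi}
2\Phi\Phi'=(\Phi-p)\sqrt{R_p(\Phi)},\qquad \Phi(0-)=a,\quad \Phi(0+)=-a,
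\end{equation}
where $p=A$ for $\xi<0$ and $p=B$ for $\xi>0$.
\end{enumerate}
\end{theorem}

We call $\Phi(\xi)$ the \emph{antikink} and $\Phi(-\xi)$ the \emph{kink}. In the next two theorems $W=\Phi^2$.

Fix $0<\alpha\le\frac12$. For functions on $\R\setminus\{0\}$, derivatives and integrals are taken on the two half-lines separately. We write $f_\pm=f(0\pm)$ and $[f]=f_+-f_-$, and set
\begin{gather*}
\|f\|_j^2=\sum_{i\le j}\int e^{2\alpha|\xi|}|f^{(i)}|^2\,d\xi,\qquad X=\{f\in C(\R):\|f\|_1<\infty\},\\
D=\{z\in C^1(\R):\|z\|_4<\infty,\ \sigma(z-z'')'\in X\}.
\end{gather*}
With the norms $\|\cdot\|_1$ and $\|\cdot\|_4$, these are Hilbert spaces. The last condition in $D$ is the first compatibility condition at the jump; it makes the time derivative of $u^2$ continuous there.

A \emph{one-jump solution} is a weak solution of the form
\begin{equation}\label{form}
u(x,t)=\sigma(\xi)\sqrt{W(\xi)+z(\xi,t)},\qquad \xi=x-s(t),
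\end{equation}
such that, on bounded time intervals, $s$ is Lipschitz, $z$ is bounded in $D$ and Lipschitz in $X$, and $\inf(W+z)>0$.

\begin{theorem}\label{T2}
Let $A>0>B$ and $0<\alpha\le\frac12$. There are $\delta,\gamma,C>0$ with the following property. For every $z_0\in D$ with $\|z_0\|_4\le\delta$, Eq.~\eqref{pde} has a unique one-jump solution on $t\ge0$ with initial value $u_0=\sigma\sqrt{W+z_0}$. It satisfies
\begin{equation}\label{decay}
\|z(t)\|_4+|\dot s(t)-c|+|s(t)-ct-s_\infty|\le Ce^{-\gamma t}\|z_0\|_4,
\qquad s_\infty=\frac1{A-B}\int(u_0-\Phi)\,dx .
\end{equation}
In particular, $\|u(t)-\Phi(\cdot-ct-s_\infty)\|_{L^1}$ decays exponentially. Any two such solutions satisfy
\begin{equation}\label{lip}
\|z(t)-\tilde z(t)\|_1\le Ce^{-\gamma t}\|z_0-\tilde z_0\|_1 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $A>0>B$. The kink is unstable in the following sense. There is $\epsilon_0>0$ such that, for every $\epsilon>0$, there exist $z\in D$ with $\|z\|_4<\epsilon$, a time $T$, and a weak solution $\hat u$ on $[0,T]$ with a single jump, for which
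\[
\hat u(x,0)=\sgn(x)\sqrt{W(-x)+z(-x)},\qquad \inf_{b\in\R}\|\hat u(\cdot,T)-\Phi(b-\cdot)\|_{L^1}\ge\epsilon_0 .
\]
\end{theorem}

\begin{example}
Take $g=5$, $c=1$, as in \cite[Example 3.2]{ZTF}. Then $A,B=(1\pm\sqrt{21})/2$. The antikink follows the half-line wave $\varphi_4$ of \cite{ZTF} from $A$ down to $\sqrt{21}/2$. It then jumps to $-\sqrt{21}/2$ and rises to $B$ along an outer separatrix. By Theorem \ref{T2}, this continuation of $\varphi_4$ is asymptotically stable.
\end{example}

\begin{remark}
Linear waves of wave number $\ell$ on the state $p$ have group velocity $2p(1+3\ell^2)$. Since $2B<c<2A$, all of them run into the jump of the antikink. This explains the choice of a weight that grows in both directions.
\end{remark}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{T1}}

Eq.~\eqref{ode} is invariant under $\xi\mapsto-\xi$ and under $(\varphi,c)\mapsto(-\varphi,-c)$.

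\emph{Proof of (2).} We may assume $c\ge0$. The roots $A>0>B$ satisfy $A^2=g+cA$ and $B^2=g-c|B|$. Put $\Lambda=c/(2|B|)$. The map
\[
w\mapsto(1+\Lambda-\partial_\xi^2)^{-1}\big(g+\Lambda w+c\varsigma\sqrt w\big)
\]
preserves order on $\{B^2\le w\le A^2\}$ and maps this set into itself. The iterates of $B^2$ increase to a fixed point $W$, and $\varphi=\varsigma\sqrt W$ solves \eqref{ode}.

For any bounded solution, $W''\le W+c\sqrt W-g<0$ on the open set $\{W<B^2\}$. A bounded concave function on an interval or half-line cannot lie below its values at the finite endpoints, and on $\R$ it is constant. So this set is empty, and $\psi=|\varphi|\ge|B|$. Now \eqref{ode} reads
\[
\psi''+\frac{\psi'^2}{\psi}-\frac\psi2+\frac g{2\psi}=-\frac{c\varsigma}2 .
\]
The difference $\eta=\psi_1-\psi_2$ of two solutions with the same $\varsigma$ satisfies
\[
\eta''+\beta\eta'=\Big(\frac12+\frac{g+2\psi_2'^2}{2\psi_1\psi_2}\Big)\eta,\qquad \beta=\frac{\psi_1'+\psi_2'}{\psi_1}\in L^\infty .
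\]
If $\eta\not\equiv0$, we may assume by symmetry that $\eta(\xi_0)>0$ and $\eta'(\xi_0)\ge0$ at some point. Then $e^{\int\beta}\eta'$ increases on $[\xi_0,\infty)$, so $\eta$ increases to a finite limit. Since $\eta''$ is bounded, $\eta'\to0$. The equation then gives $\eta''\ge\eta(\xi_0)/4$ for large $\xi$, a contradiction.

\emph{Proof of (3).} We have $R_A>0$ on $(0,\infty)$ and $R_B>0$ on $(-\infty,0)$. So \eqref{Phi} has a solution on each half-line, which tends monotonically to $p$ and satisfies \eqref{ode} there. Moreover,
\[
a-A=-a-B=-\tfrac c2,\qquad R_A(a)=R_B(-a)=4a^2-\tfrac1{12}c^2 .
\]
Thus $W$ and $W'$ match at $0$. Uniqueness follows from (2).

\emph{Proof of (1).} By the symmetries and (3), it remains to construct fronts for $A>B\ge0$. If $B=0$, use \eqref{Phi} again. The right half reaches $0$ at a finite point, where $W'=0$, and we continue it by $0$.

If $B>0$, define $b\in(B,A)$ by $b^3=B^3+(A-B)^3/8$. By \eqref{Pi}, $\Pi$ increases on $[B,A]$, so the orbit leaving $A$ downwards reaches $b$. Let it jump there to $-b$. The new value of $E$ is
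\[
\Pi(A)-\tfrac43cb^3=\Pi(B)-\tfrac43cB^3=\Pi(-B).
\]
For $\varphi<0$ we have $W''\ge AB>0$ and $\Pi'(\varphi)>0$. So after a finite distance the orbit reaches $\varphi=-B$ with $W'=0$. Let it jump there to the constant $B$. This gives a front.

Finally, suppose a front is continuous. Then $E$ is continuous, is locally constant where $W>0$, and vanishes where $W=0$, since $W'=0$ there. So $E$ is constant, and \eqref{Pi} gives $c=0$. But then $W\equiv g$ is the only bounded solution of \eqref{ode}, and $\varphi$ is constant, a contradiction. \qed

\subsection{The free boundary problem}

The symmetries $u\mapsto\lambda u(x,\lambda t)$, $\lambda>0$, and $u\mapsto-u(-x,t)$ preserve the setting of Theorem \ref{T2}. We may therefore assume
\[
A=1+\mu,\qquad B=\mu-1,\qquad c=2\mu,\qquad \Phi_\pm=\mp1,\qquad 0\le\mu<1 .
\]
Constants may depend on $\mu$ and $\alpha$. We have $1\le\Phi\le A$ for $\xi<0$ and $-1\le\Phi\le B$ for $\xi>0$. If $\mu>0$, then $W'<0$ everywhere. Since $R_p(p)=4|p|$, the function $\Phi-p$ and its derivatives are $O(e^{-\kappa|\xi|})$, where $\kappa=|p|^{-1/2}>\alpha$ on each half-line.

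Define $k=(\Phi-\bar p)/\sqrt{R_p(\Phi)}$. Then
\begin{equation}\label{k}
W''=kW',\qquad k'+k^2=1-\frac\mu\Phi,\qquad k=\sigma\kappa+O(e^{-\kappa|\xi|}),\qquad d:=-[k]>0 .
\end{equation}
For $\mu>0$, the first identity follows from \eqref{ode} and \eqref{Phi}, and the second by differentiating \eqref{ode}. For $\mu=0$ we have $\Phi=k=\sigma$.

Let $u$ have the form \eqref{form} and put $w=W+z$. In the variables $(\xi,t)$, Eq.~\eqref{pde} becomes $u_t+(w-w''-\dot su)_\xi=0$. This holds in distributions if and only if it holds for $\xi\ne0$ and the flux $w-w''-\dot su$ is continuous at $0$. Hence one-jump solutions are exactly the solutions, in the stated class, of
\begin{equation}\label{fbp}
\dot s=S(w):=\frac{[w'']}{2\sqrt{w(0)}},\qquad
\dot z=\cN(z):=S(w)w'-2\sqrt w\,\sigma(w-w'')' .
\end{equation}
Note that $\sigma(W-W'')'=c(\sqrt W)'\in X$, and that bounded Lipschitz functions multiply $X$. So $\cN$ is a $C^1$ map from $\{z\in D:\inf w>0\}$ to $X$. We have $S(W)=c$ and $\cN(0)=0$. With $N=q-q''$,
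\begin{equation}\label{der}
\cN'(z)q=-2\sqrt w\,\sigma N'+S(w)q'+\big(S'(w)q\big)w'-\frac{\sigma(w-w'')'}{\sqrt w}\,q .
\end{equation}
To $q\in D$ we associate
\[
F=-q''+\Big(1-\frac\mu\Phi\Big)q,\qquad Y=q'-kq .
\]
Then $Y'+kY=-F$ and $[Y]=d\,q(0)$. Also $S'(W)q=\frac12[q'']-\mu q(0)=-\frac12[F]$. Therefore $\cL:=\cN'(0)$ is given by
\begin{equation}\label{L}
\cL q=-2\Phi F'-\tfrac12[F]\,W' .
\end{equation}

\subsection{The dissipative inner product}

Let $\rho$ be smooth on each closed half-line, with $\rho_\pm=1$, $\rho\ge C^{-1}e^{2\alpha|\xi|}$ and $\rho+|\rho'|+|\rho''|\le Ce^{2\alpha|\xi|}$. For $f,q\in X$ set
\[
\langle f,q\rangle=\int\rho\,(f'-kf)(q'-kq)\,d\xi+d\,f(0)q(0).
\]
We can recover $q$ from $q(0)$ and $Y$ by
\[
q(\xi)=q(0)e^{\int_0^\xi k}+\int_0^\xi e^{\int_y^\xi k}\,Y(y)\,dy .
\]
By \eqref{k}, the kernel is at most $Ce^{-\kappa|\xi-y|}$. Since $\kappa>\alpha$, Young's inequality gives
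\begin{equation}\label{equiv}
\|q\|_1\le C\big(|q(0)|+\|Y\|_0\big).
\end{equation}
So $\langle\cdot,\cdot\rangle$ is an equivalent inner product on $X$. For $f\in X$ and $q\in D$, integration by parts produces the boundary term $-[Y]f(0)$, which cancels $d\,f(0)q(0)$. Hence
\begin{equation}\label{key}
\langle f,q\rangle=\int f\,(\rho F-\rho'Y)\,d\xi .
\end{equation}
Put $\|q\|_*^2=\|q\|_2^2+(q''_+)^2+(q''_-)^2$.

\begin{lemma}\label{L1}
There are a weight $\rho$ as above and $\gamma_0>0$ such that $\langle\cL q,q\rangle\le-2\gamma_0\|q\|_*^2$ for all $q\in D$.
\end{lemma}

\begin{proof}
\emph{Step 1: an identity.} Set
\[
\theta=2\Phi\rho',\qquad \omega=\theta'-k\theta,\qquad h=-\Phi'\rho-3\Phi\rho' .
\]
Since $W''=kW'$, we have $\langle W',q\rangle=W'(0)[Y]$. By \eqref{key},
\[
\langle-2\Phi F',q\rangle=-\int\Phi\rho\,(F^2)'+\int\theta YF' .
\]
Integrate by parts, using $(\theta Y)'=\omega Y-\theta F$ and $\Phi_\pm=\mp1$. With \eqref{L}, this gives
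\begin{equation}\label{id}
-\langle\cL q,q\rangle=F_+^2+F_-^2+\tfrac12W'(0)[F][Y]+[\theta YF]+\int(hF^2+\omega YF)\,d\xi .
\end{equation}
We shall choose $\rho$ so that
\begin{equation}\label{goal}
F_+^2+F_-^2+Y_+^2+Y_-^2+\|F\|_0^2+\|Y\|_0^2\le-C\langle\cL q,q\rangle .
\end{equation}
The lemma then follows from \eqref{equiv}, $q(0)=[Y]/d$ and $q''=(1-\mu/\Phi)q-F$.

\emph{Step 2: a bounded weight, for $\mu>0$.} Let $\cD_0$ be the right side of \eqref{id} for
\[
\rho_0=\Phi\quad(\xi<0),\qquad \rho_0=\Phi^{-2}\quad(\xi>0).
\]
Put $P=W'Y$, so that $P'=-W'F$ and $W'(0)[Y]=[P]$. Note that $\omega=W'(\theta/W')'$.

For $\xi<0$ we find $\theta=W'$, $\omega=0$ and $h=2|W'|$. By the Cauchy--Schwarz inequality,
\[
P_-^2=\Big(\int_{-\infty}^0W'F\Big)^2\le(A^2-1)\int_{-\infty}^0|W'|F^2\le3\int_{-\infty}^0|W'|F^2 .
\]
Hence
\begin{equation}\label{left}
\int_{-\infty}^0(hF^2+\omega YF)\ge\tfrac12P_-^2+\tfrac12\int_{-\infty}^0|W'|F^2 .
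\end{equation}

For $\xi>0$ put $m=\Phi^{-2}\Phi'\ge\frac12|W'|$ and $Q=\Phi^{-2}P$. We find $\theta=-2\Phi^{-3}W'$, $h=5m$ and $\omega Y=6mQ$. Integrating $(\Phi^{-5}P^2)'=-m(5Q^2+4QF)$ gives
\[
P_+^2=-\int_0^\infty m\,(5Q^2+4QF).
\]
Since $5F^2+14QF+10Q^2=10(Q+\frac7{10}F)^2+\frac1{10}F^2$, it follows that
\begin{equation}\label{right}
\int_0^\infty(hF^2+\omega YF)=2P_+^2+\int_0^\infty m\,(5F^2+14QF+10Q^2)\ge2P_+^2+\tfrac1{20}\int_0^\infty|W'|F^2 .
\end{equation}

We also have $[\theta YF]=2P_+F_+-P_-F_-$. The boundary terms in \eqref{id}, \eqref{left} and \eqref{right} add up to
\begin{multline*}
F_+^2+F_-^2+\tfrac12[F][P]+2P_+F_+-P_-F_-+2P_+^2+\tfrac12P_-^2\\
=\Big(F_++\frac{5P_+-P_-}4\Big)^2+\Big(F_--\frac{P_++P_-}4\Big)^2+\frac{3P_+^2+4P_+P_-+3P_-^2}8 .
\end{multline*}
This form is positive definite. So $\cD_0$ controls $F_\pm^2$, $P_\pm^2$ and $\int|W'|F^2$. Since $P'=-W'F$, it also controls $\sup P^2$. As $W'\ne0$, for every $r>0$ we obtain
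\begin{equation}\label{local}
F_+^2+F_-^2+Y_+^2+Y_-^2+\int_{-r}^r(F^2+Y^2)\le C_r\cD_0 .
\end{equation}

\emph{Step 3: the far field, for $\mu>0$.} Let $\rho_1\ge0$ be smooth, zero near $0$, and equal to $e^{2\alpha|\xi|}$ for $|\xi|\ge1$. Let $\cD_1=\int(hF^2+\omega YF)$, computed with $\rho_1$. For $\xi>1$ put $v=e^{\alpha\xi}Y$, so that $e^{\alpha\xi}F=-v'+(\alpha-k)v$. As $\xi\to\infty$,
\[
k\to-\kappa,\qquad e^{-2\alpha\xi}h\to6\alpha|B|,\qquad e^{-2\alpha\xi}\omega\to-4\alpha|B|(2\alpha+\kappa).
\]
Therefore
\begin{equation}\label{far}
hF^2+\omega YF=2\alpha|B|\big\{3v'^2+(\kappa^2-\alpha^2)v^2-(\alpha+2\kappa)(v^2)'\big\}+o(1)(v^2+v'^2),
\end{equation}
where $o(1)$ does not depend on $q$. The term with $(v^2)'$ contributes a nonnegative amount to the integral over $(r,\infty)$. The same computation applies at $-\infty$ after reflection, with $A$ in place of $|B|$. Since $\kappa>\alpha$, for a large fixed $r$ we get
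\[
\cD_1\ge C^{-1}\int_{|\xi|>r}e^{2\alpha|\xi|}(F^2+Y^2)-C\int_{-r}^r(F^2+Y^2).
\]
For $\rho=\rho_0+\varepsilon\rho_1$, the right side of \eqref{id} is $\cD_0+\varepsilon\cD_1$. By \eqref{local}, it satisfies \eqref{goal} when $\varepsilon>0$ is small.

\emph{Step 4: the case $\mu=0$.} Take $\rho=e^{2\alpha|\xi|}$. Then \eqref{far} and its reflection hold on the whole half-lines, with $\kappa=|B|=1$ and no error term. Since $W'=0$ and $\theta=-4\alpha\rho$, the boundary terms add up to
\[
\sum_\pm\big\{(F_\pm\mp2\alpha Y_\pm)^2+2\alpha(2-\alpha)Y_\pm^2\big\}.
\]
This gives \eqref{goal} again.
\end{proof}

From now on $X$ carries this inner product, and $|\cdot|_X$ denotes its norm.

\begin{lemma}\label{L2}
The operator $\cL:D\to X$ is an isomorphism.
\end{lemma}

\begin{proof}
It is bounded, and it is injective by Lemma \ref{L1}. Given $f\in X$, put
\[
\nu=-\int\frac f{4\Phi},\qquad F(\xi)=\nu(\Phi-p)-\int_{\pm\infty}^\xi\frac f{2\Phi}\quad(\pm\xi>0).
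\]
Then $\|F\|_2<\infty$ and $-2\Phi F'+\nu W'=f$. Since $[\Phi-p]=0$, we also have $[F]=-2\nu$.

Because $1-\mu/\Phi\ge1-\mu>0$, the equation $-q''+(1-\mu/\Phi)q=F$ has a solution $q\in H^2(\R)$. On each half-line,
\[
-q''+\kappa^2q=F+\mu\Big(\frac1\Phi-\frac1p\Big)q ,
\]
and the right side has finite $\|\cdot\|_0$ norm. There $q$ is the convolution of the right side with $e^{-\kappa|\xi|}/(2\kappa)$, plus a multiple of $e^{-\kappa|\xi|}$. So $\|q\|_2<\infty$, and the equation then gives $\|q\|_4<\infty$.

By construction, the right side of \eqref{L} equals $f$. Off $\xi=0$ it coincides with \eqref{der} at $z=0$, whose last three terms lie in $X$. Hence $\sigma(q-q'')'\in X$. Thus $q\in D$ and $\cL q=f$.
\end{proof}

\begin{lemma}\label{L3}
There are $r_0,\gamma>0$ such that, on $U=\{z\in D:\|z\|_3<r_0\}$, we have $W+z\ge\frac12\inf W$ and
\begin{equation}\label{mono}
\langle\cN(z_1)-\cN(z_2),z_1-z_2\rangle\le-\gamma|z_1-z_2|_X^2 .
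\end{equation}
\end{lemma}

\begin{proof}
The norm $\|z\|_3$ controls $\sup|z|$, $\sup|z'|$ and $|z''_\pm|$. So for small $r_0$ and $z\in U$, formula \eqref{der} gives
\[
(\cN'(z)-\cL)q=-b\,\sigma N'+f,\qquad b=2(\sqrt w-\sqrt W).
\]
Here $f\in X$ collects the differences of the last three terms of \eqref{der}, and
\[
\sup(|b|+|b'|)\le C\|z\|_3,\qquad \|f\|_0\le C\|z\|_3\|q\|_* .
\]
By \eqref{key}, $|\langle f,q\rangle|\le C\|z\|_3\|q\|_*^2$.

For the remaining term, write $\rho F-\rho'Y=\rho N+G$ with $G=-\mu\rho q/\Phi-\rho'Y$. Then $|G|+|G'|\le Ce^{2\alpha|\xi|}(|q|+|q'|+|q''|)$. By \eqref{key} and one integration by parts,
\[
\langle b\sigma N',q\rangle=-\big[b\sigma(\tfrac12\rho N^2+GN)\big]-\int\sigma\big(\tfrac12(b\rho)'N^2+(bG)'N\big).
\]
No third derivative of $q$ remains, and this is also bounded by $C\|z\|_3\|q\|_*^2$.

For small $r_0$, Lemma \ref{L1} now gives
\[
\langle\cN'(z)q,q\rangle\le-\gamma_0\|q\|_*^2\le-\gamma|q|_X^2\qquad(z\in U,\ q\in D).
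\]
Integrating along the segment from $z_2$ to $z_1$, which lies in $U$, proves \eqref{mono}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We use three facts about a real Hilbert space $X$ \cite[Chapter II and Th\'eor\`eme 3.1]{Br}.
\begin{itemize}
\item Every monotone graph in $X\times X$ has a maximal monotone extension.
\item Adding $\gamma I$, $\gamma>0$, preserves maximal monotonicity.
\item If $\mathcal M$ is maximal monotone and $f_0\in\mathcal Mz_0$, there is $z:[0,\infty)\to X$, Lipschitz with constant at most $|f_0|_X$, such that $z(0)=z_0$ and $-\dot z\in\mathcal Mz$ a.e.
\end{itemize}

\emph{Existence.} By Lemma \ref{L3}, $-\cN-\gamma I$ is monotone on $U$. Extend it to a maximal monotone graph and add $\gamma I$. We obtain a maximal monotone extension $\mathcal M$ of $-\cN|_U$ with
\begin{equation}\label{strong}
\langle f_1-f_2,z_1-z_2\rangle\ge\gamma|z_1-z_2|_X^2\qquad(f_i\in\mathcal Mz_i).
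\end{equation}
Let $z$ be the solution of $-\dot z\in\mathcal Mz$ with $z(0)=z_0\in U$. Applying \eqref{strong} to $z(t+\tau)$ and $z(t)$ gives
\[
|z(t+\tau)-z(t)|_X\le e^{-\gamma t}|z(\tau)-z_0|_X\le e^{-\gamma t}\tau|\cN(z_0)|_X .
\]
Hence, for small $\delta$,
\begin{equation}\label{zt}
|\dot z(t)|_X\le Ce^{-\gamma t}\|z_0\|_4\quad\text{for a.e. }t .
\end{equation}

We must show that $z$ solves the original equation, and not merely its extension. By Lemma \ref{L2} and the inverse function theorem, every sufficiently small $f\in X$ equals $\cN(\zeta)$ for some $\zeta\in U$ with $\|\zeta\|_4\le C|f|_X$. For small $\delta$, \eqref{zt} allows us to take $f=\dot z(t)$. Then $-f$ belongs to both $\mathcal M\zeta$ and $\mathcal Mz(t)$, and \eqref{strong} forces $z(t)=\zeta$. Thus, for a.e.\ $t$,
\[
z(t)\in U,\qquad \dot z(t)=\cN(z(t)),\qquad \|z(t)\|_4\le Ce^{-\gamma t}\|z_0\|_4 .
\]
The bound extends to every $t$ by continuity in $X$ and weak compactness in $D$. We decrease $\delta$ so that $\|z(t)\|_3\le r_0/2$. By interpolation, $z$ is continuous in $\|\cdot\|_3$. Hence $s(t)=\int_0^tS(W+z)$ is $C^1$, and $|\dot s-c|\le C\|z\|_3$. By \eqref{fbp}, we have a global one-jump solution.

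\emph{Uniqueness.} Estimate \eqref{lip} follows from \eqref{mono} for as long as both solutions stay in $U$. Any one-jump solution $\tilde z$ is continuous in $\|\cdot\|_3$, again by interpolation. If $\tilde z(0)=z_0$, it equals $z$ until it leaves $U$. Since $\|z\|_3\le r_0/2$, it never leaves. The position of the jump is then fixed by \eqref{fbp}.

\emph{The shift.} The functions $u-\Phi(x-ct)$ and $u^2-W(x-ct)$ are bounded in $L^1$ on bounded time intervals. Subtracting the two weak equations and testing with cutoffs that tend to $1$ shows that $\int(u-\Phi(x-ct))\,dx$ is constant. That is,
\[
\int\big(u(x,t)-\Phi(x-s(t))\big)\,dx+(A-B)\big(s(t)-ct\big)=(A-B)s_\infty .
\]
The integrand has $L^1$ norm at most $C\|z(t)\|_0$, which completes \eqref{decay}. The $L^1$ convergence follows because $\Phi$ has bounded variation. \qed

\subsection{Proof of Theorem \ref{T3}}

Fix a solution $u$ from Theorem \ref{T2} with $z_0\ne0$, and put $\epsilon_0=\inf_b\|u_0-\Phi(\cdot-b)\|_{L^1}$. The norm is continuous in $b$ and tends to infinity with $|b|$. It never vanishes, since $u_0$ is not a translate of $\Phi$. So $\epsilon_0>0$.

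Choose $T$ with $\|z(T)\|_4<\epsilon$. Eq.~\eqref{pde} is invariant under $(x,t)\mapsto(-x,-t)$, so
\[
\hat u(x,t)=u\big(s(T)-x,\,T-t\big)
\]
is a weak solution on $[0,T]$. Its initial value has the required form with $z=z(T)$, and $\hat u(x,T)=u_0(s(T)-x)$. \qed

\section{Conclusion}

The $K(2,2)$ equation with osmosis dispersion has fronts on the whole line exactly when $g>-c^2/4$, and all of them are discontinuous. For $g>0$ there is one bounded wave for each sign pattern. Up to translation, two of these waves change sign exactly once, and the dynamics distinguishes them: the antikink is asymptotically stable and the kink is unstable. The stability theorem places no restriction on the size or speed of the antikink. It does require exponentially localized perturbations, and uniqueness is proved only among one-jump solutions. The stability of the fronts with $g\le0$ is not addressed here.

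\end{document}
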